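\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eS}{\mathcal{S}}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\da}{\delta}
\newcommand{\te}{\theta}
\newcommand{\fy}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\sa}{\sigma}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bk}{{\bf k}}
\newcommand{\dok}{\noindent{\bf Proof.}\ }
\newcommand{\vse}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Self-Similar Jordan Arcs Without OSC:\\ Prescribed Dimension and Two Maps.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Does a small overlap between the pieces of a self-similar set force the open set condition? Let $\eS=\{S_1,\dots,S_m\}$ be a system of contracting similarities of $\rr^d$, with attractor $K$ and pieces $K_i=S_i(K)$. The {\it open set condition} (OSC) asks for a nonempty open set $U$ whose images $S_i(U)$ are disjoint subsets of $U$. The system has the {\it one-point intersection property} if no two pieces share more than one point.

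For connected attractors in the plane, Bandt and Rao \cite{BR} showed that finite overlaps imply OSC. Kamalutdinov, Tetenov and Vaulin \cite{KTV} found a Jordan arc in $\rr^3$ which has the one-point intersection property and violates OSC. Their systems have 24 or more maps and similarity dimension below $1.28$. Later examples on the line use six maps \cite{KT} and four maps \cite{SX}, but they are disconnected. The general position theorem behind \cite{KTV,KT} (see also \cite{AKT}) needs the dimension of the attractor to be less than $d/2$.

We pass this bound, prescribe the dimension, and bring the number of maps down to its minimum.

\begin{thm}\label{main}
For every $d\ge3$ and every $s\in(1,d-1)$ there is a system of contracting similarities of $\rr^d$ such that:\\
(1) OSC fails,\\
(2) the one-point intersection property holds, and\\
(3) the attractor is a Jordan arc of Hausdorff dimension $s$ which lies in no hyperplane.
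\end{thm}

\begin{thm}\label{two}
For $d=3$ and every $s\in(1,3/2)$ there is such a system consisting of two maps.
\end{thm}

As in \cite{KTV}, properties (1) and (2) exclude the weak separation property. The similarity dimension of our systems is also $s$, so the arcs have zero $s$-dimensional Hausdorff measure by Schief's theorem \cite{Sch}.

The restriction $d\ge3$ is necessary by \cite{BR}. So is $s>1$, because an arc of dimension 1 with property (2) is a segment (see Lemma \ref{dim}). We do not decide whether the values $d-1\le s\le d$ can occur.

The proofs rest on two statements. We write $\bi=i_1\dots i_n$ for a multiindex, $S_\bi=S_{i_1}\cdots S_{i_n}$, $K_\bi=S_\bi(K)$, and $q_\bi$ for the ratio of $S_\bi$. For a set $A$ of indices, $K_A=\bigcup_{i\in A}K_i$.

The first is a {\bf general position statement beyond dimension $d/2$}. It applies when most of the maps act in the same few ways on the {\it height} $h(x)=x_1+\dots+x_d$.

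\begin{prop}\label{genpos}
Given $1<s<d-1$ and $C\ge1$, the following holds for all small $r>0$. Let the similarities $S_i^\xi(x)=b_i(\xi)+q_i(\xi)O_ix$, $i=1,\dots,m$, depend on $\xi\in D=\{\xi\in\rr^d:|\xi|<r\}$. Let their attractor $K^\xi$ contain $0$ and lie in the closed unit ball. Assume that\\
(a) $b_i$ and $q_i$ are $C$-Lipschitz, $0<q_i\le Cr$, $O_i$ is orthogonal and $h\circ O_i=\pm h$;\\
(b) $m\le Cr^{-s}$, and all but at most $C/r$ indices fall into four classes, such that $h\circ S_i^\xi$ depends only on $\xi$ and the class of $i$;\\
(c) $S_i^\xi=S_i^0+\xi$ for $i\in A$, and $S_j^\xi=S_j^0$ for $j\in B$.\\
Let $b\in\rr^d$, and let $L$ be a linear similarity of ratio at most $2$ such that $h\circ L$ is a multiple of $h$. Then $K_A^\xi\cap L(b-K_B^\xi)=\varnothing$ for almost every $\xi\in D$.
\end{prop}

The second is a {\bf category criterion}. It frees us from keeping one particular near-overlap throughout a deformation.

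\begin{prop}\label{baire}
Let a system $\eS^\xi$ depend continuously on $\xi$ in an open set $D\subset\rr^n$, and let $0\in K^\xi$. Suppose that for every multiindex $\bk$ there is a dense set of $\xi\in D$ for which
\begin{equation}\label{hit}
S^\xi_{\bi\bk}(0)\in K_j^\xi\quad\text{for some $\bi$ and some $j\ne i_1$.}
\end{equation}
Then $\eS^\xi$ violates OSC for a residual set of $\xi\in D$.
\end{prop}

We take from \cite{KTV} the use of zippers with one exceptional vertex, of invariant bicones, and of dense orbits generated by the two end maps. The idea that transversality turns overlaps into a typical failure of OSC appears in the work of Peres, Simon and Solomyak \cite{PSS}.

\section{Outline of the method.}\label{outline}

A {\it zipper} with vertices $z_0,\dots,z_m$ is a system in which $S_i$ maps $\{z_0,z_m\}$ onto $\{z_{i-1},z_i\}$. We denote its attractor by $\ga$. Divide $[0,1]$ into $m$ intervals. Let $T_i$ be the affine map of $[0,1]$ onto the $i$-th of them, decreasing exactly when $S_i(z_0)=z_i$. By \cite{ATK} there is a continuous surjection $\psi:[0,1]\to\ga$ with $\psi T_i=S_i\psi$. It is a homeomorphism if $\ga_i\cap\ga_j=\varnothing$ for $|i-j|>1$ and $\ga_i\cap\ga_{i+1}=\{z_i\}$ for all $i$. In that case we call the zipper {\it Jordan}. Conversely, a system with property (2) whose attractor is a Jordan arc becomes a Jordan zipper after renumbering.

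\begin{lem}\label{dim}
For a Jordan zipper, $\dim_H\ga$ equals the similarity dimension $s$, defined by $\sum q_i^s=1$. If $s=1$, then $\ga$ is a segment.
\end{lem}

\dok The bound $\dim_H\ga\le s$ always holds. For the other one we pass to subsystems, as in \cite{KT}. Choose $\bk$ with $T_\bk[0,1]\subset(0,1)$. The pieces $\ga_{\bi\bk}$ with $\bi$ of length $n$ are pairwise disjoint. If $t<s$, then $\sum_\bi q_{\bi\bk}^t=q_\bk^t(\sum q_i^t)^n>1$ for large $n$. So the attractor of the maps $S_{\bi\bk}$ has dimension greater than $t$ \cite{Hut}. If $s=1$, the polygonal line $z_0\dots z_m$ has length $|z_m-z_0|$, so it is a segment and equals $\ga$. \vse

For each theorem we build a continuous family of zippers $\eS^\xi$ with $z_0=0$. The parameter runs over a nonempty open set $D$, and for a fixed index $p$ the family has these properties.

\medskip
{\bf(A1)} Every $\eS^\xi$ has similarity dimension $s$.

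{\bf(A2)} $\ga_i\cap\ga_j=\varnothing$ for $|i-j|>1$, and $\ga_i\cap\ga_{i+1}=\{z_i\}$ for $i\ne p$.

{\bf(A3)} $\ga_p\cap\ga_{p+1}=\{z_p\}$ for all $\xi$ outside a countable union of relatively closed sets of Lebesgue measure zero.

{\bf(A4)} For every $\bk$, the parameters satisfying (\ref{hit}) are dense in $D$.
\medskip

By (A2) and (A3), the Jordan zippers form a residual set. By (A4) and Proposition \ref{baire}, so do the zippers violating OSC. Any zipper in both sets has dimension $s$ by (A1) and Lemma \ref{dim}.

To obtain (A4) we produce intersections which survive perturbation, using a standard consequence of Brouwer's theorem:

\medskip
{\bf(B)} If a continuous map $F$ into $\rr^n$ is a smooth submersion near one of its zeros, then every continuous map uniformly close enough to $F$ has a zero.
\medskip

Sections \ref{defn}--\ref{proofs} treat Theorem \ref{main}. There a flat coil supplies the dimension, and two spikes collide near the vertex $z_p$. Section \ref{twomaps} treats Theorem \ref{two}, where the arc is a tightly wound conical spiral.

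\section{Defining the zippers $\eS^\xi$.}\label{defn}

Fix $d\ge3$ and $s\in(1,d-1)$. Constants in $O(\cdot)$ depend only on $d$ and $s$. We choose a small $\e>0$, put $\da=\e^2$, and then take $r$ small in terms of $\e$. The parameter domain is $D=\{\xi\in\rr^d:|\xi|<r\}$. An auxiliary number $\rho\in[r/2,2r]$ will be fixed below.

Let $e_1,\dots,e_d$ be the standard basis. The {\it slope} of a vector $x$ with $x_1>0$ is $\sa(x)=x/x_1-e_1\in e_1^\perp$. The vector
$$u=\frac{(1+\e)e_1+(\e+\e^2)e_2-\e e_3}{1+\e+\e^2}$$
satisfies $|u|=h(u)=1$. So a rotation $R$ of ${\rm span}(e_1,e_2,e_3)$ about $e_1+e_2+e_3$ takes $e_1$ to $u$. Extend $R$ by the identity to $\rr^d$. Then $h\circ R=h$ and $\|R-I\|=O(\e)$, whence
\begin{equation}\label{slopeR}
\sa(Rx)=\sa(x)+\e(e_2-e_3)+O(\e^2)\qquad\text{if }|\sa(x)|\le2\e .
\end{equation}

\subsection{The polygonal line.}

{\bf The coil.} Put $N=\lceil(r^{-s}/2)^{1/(d-1)}\rceil$. Since $s<d-1$, we have $Nr\to0$ as $r\to0$. Take a path with steps $\pm e_j$, $j\ge2$, which starts at $0$ and visits each point of the grid $\{0\}\times\{0,\dots,N-1\}^{d-1}$ once. Replace each step $\pm e_j$, except the last, by the two steps $\pm e_j,\mp e_1$.

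The new lattice path has $M=2N^{d-1}-3$ steps, so $Mr^s\to1$. Its projection along $e_1$ is the old path. Hence it is self-avoiding, even after we add an incoming and an outgoing ray in the direction $e_1$. Each of its steps joins a point of height $0$ to a point of height $\pm1$.

\medskip
{\bf The edges.} Our polygonal line runs from $0$ to $e_1$. For each row of the table in turn, it moves in the direction $e_1$ until $x_1$ reaches the stated value, and then follows the listed edges. A last edge along the first coordinate axis leads to $e_1$.

\begin{center}
\begin{tabular}{lll}
\toprule
part & $x_1$ & edges\\
\midrule
shift & $1/20+\xi_1$ & $(\da+\xi_j)e_j$, \ $j=2,\dots,d$\\
spike $A$ & $1/10+\xi_1$ & $0.11\e e_3,\ \ \da e_1,\ \ -0.11\e e_3$\\
coil & $1/4$ & the $M$ steps above, multiplied by $\rho$\\
return & $1/3$ & $-c_je_j$, \ $j=2,\dots,d$\\
hairpin & $1/2$ & $-\da u,\ \ \da e_3,\ \ 2\da e_1,\ \ \da u_2e_2,\ \ -\da(1-u_3)e_3$\\
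spike $B$ & $9/10-\da$ & $-0.11\e e_2,\ \ \da e_1,\ \ 0.11\e e_2$\\
\bottomrule
\end{tabular}
\end{center}

The numbers $c_j=\da+O(Nr)$ are those which bring the line back to the axis. The hairpin starts at $c=e_1/2$ and also ends on the axis. The line is simple. Its angle at $c$ is $\sqrt2\e+O(\e^2)$, and all its other angles are at least $\pi/2$.

\medskip
{\bf The sides.} We now cut the edges into sides $[z_{i-1},z_i]$, $i=1,\dots,m$, of lengths $q_i$. The edges of the coil are not cut. The first and last sides have lengths $q_1,q_m\in[10r,11r]$, given by Lemma \ref{tori} below. The two sides at $c=z_p$ have length $10r$.

What remains of each other edge is cut into equal sides with lengths in $[r/2,r]$, whose number does not depend on $(\xi,\rho)$. This is possible because such an edge is longer than $\e^3/2$ and its length varies only by $O(Nr)$. There are $O(1/r)$ sides outside the coil. Let $A$ and $B$ be the sets of indices of the sides in the two spikes.

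\medskip
{\bf The value of $\rho$.} We have $\sum q_i^s=M\rho^s+E(\xi,\rho)$, where
$$E=O(r^{s-1}),\qquad \nabla_\xi E=O(r^{s-1}),\qquad \partial_\rho E=O(Nr^{s-1}).$$
The sum is less than 1 at $\rho=r/2$ and greater than 1 at $\rho=2r$, and its derivative in $\rho$ is comparable to $1/r$. So the equation $\sum q_i^s=1$ defines a smooth function $\rho(\xi)$ with $\nabla\rho=O(r^s)$. We use this value from now on. The derivatives of the vertices are $O(1)$ in $\xi$ and $O(N)$ in $\rho$. Therefore $z_i$ and $q_i$ are $O(1)$-Lipschitz functions of $\xi$.

\subsection{The similarities.}

The end maps are chosen by the next lemma, which is proved in the Addendum. For $d=3$ both tori are trivial.

\begin{lem}\label{tori}
There are tori $\mathbb T,\mathbb T'\subset SO(d)$, depending only on $d$, whose elements fix $e_1$ and preserve $h$, with the following properties.\\
(i) The map $F(t,t',U,U')=e_2-e_3+tUe_3-t'U'e_2$ from $[0.9,1.1]^2\times\mathbb T\times\mathbb T'$ to $e_1^\perp$ is a submersion at its zero $(1,1,I,I)$.\\
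(ii) One can choose $q_1,q_m\in[10r,11r]$, $O_1\in\mathbb T$ and $O_m\in\mathbb T'$ so that the triples $(q_m^b/q_1^a,O_1^a,O_m^b)$, with integers $a,b\ge0$, are dense in $(0,\infty)\times\mathbb T\times\mathbb T'$.
\end{lem}

Put $S_i(x)=z_{i-1}+q_iO_ix$, with $O_1$ and $O_m$ taken from the lemma. For any other side with direction $\pm e_j$, let $O_i$ be $\pm$ the exchange of the coordinates $1$ and $j$ (so $\pm I$ if $j=1$). For a side with direction $-u$, let $O_i=-R$. This is a zipper satisfying (A1).

In all cases $h\circ O_i=\pm h$. Consequently
$$h(S_ix)=h(z_{i-1})+\bigl(h(z_i)-h(z_{i-1})\bigr)h(x).$$
Along the coil the pair $(h(z_{i-1}),h(z_i))$ is one of only four functions of $\xi$. Spike $A$ is translated by $\xi$, and spike $B$ does not move. So conditions (a)--(c) of Proposition \ref{genpos} hold with $C=O(1)$.

\subsection{The bicones.}

Let $V=\{x:|x-x_1e_1|\le1.2\e\min(x_1,1-x_1)\}$. Then $V_i=S_i(V)$ is the similar bicone with axis $[z_{i-1},z_i]$. It lies within $0.6\e q_i$ of that side.

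\begin{lem}\label{slopes}
If $x\in V_i$ and $i\ne1$, then $|\sa(x)|\le1.15\e$, and $|\sa(x)|\le0.14\e$ unless $i\in A$. The same bounds hold for $\sa(e_1-y)$ when $y\in V_j$ and $j\ne m$, with $B$ in place of $A$.
\end{lem}

\dok On the first edge, $x_1\ge10r$ gives $|\sa(x)|\le0.06\e$. All the other bicones have $x_1\ge1/21$. Outside the spikes they lie within $O(\da)$ of the axis, so $\sa(x)=O(\e^2)$. On spikes $A$ and $B$ the slope is at most $1.1\e+O(\e^2)$ and $0.11\e/0.9+O(\e^2)$ respectively. The argument from the other end is the same. \vse

The lemma gives $V_i\subset V$ for $1<i<m$, and this inclusion is clear for $i=1,m$. So $\ga\subset V$ and $\ga_i\subset V_i$. In particular $\ga$ lies in the closed unit ball.

\section{Verifying the properties of the family.}

\subsection{Verification of (A2).}

Take two sides, and suppose first that they do not lie on the two different edges meeting at $c$. If they are consecutive, they form an angle of at least $\pi/2$, so their bicones share only the common vertex. Otherwise they are at least $r/2$ apart. (For the coil and the two edges next to it, this follows from self-avoidance.) Then their bicones are disjoint.

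Now look from $c$ at the two edges which meet there. The bicones $V_p$ and $V_{p+1}$ deviate from their edges by an angle of at most $1.2\e$. The other bicones on these edges deviate by at most $0.06\e$. Since $1.26<\sqrt2$, only $V_p$ and $V_{p+1}$ can meet. This proves (A2).

\subsection{The intersection $\ga_p\cap\ga_{p+1}$.}

Put $L_{ab}=q_m^bq_1^{-a}\,O_1^{-a}R^{-1}O_m^b$. These maps do not depend on $\xi$, and $h\circ L_{ab}$ is a multiple of $h$. We have $S_{p+1}(x)=c-10rRx$ and $S_p(y)=c-10r(e_1-y)$. Therefore
\begin{equation}\label{junction}
S_{p+1}S_1^a(x)=S_pS_m^b(y)\quad\Longleftrightarrow\quad x=L_{ab}(e_1-y).
\end{equation}

\begin{lem}\label{pairs}
If $\ga_p\cap\ga_{p+1}\ne\{c\}$, then $\ga_A$ meets $L_{ab}(e_1-\ga_B)$ for some $L_{ab}$ of ratio at most $2$.
\end{lem}

\dok A common point other than $c$ has the form (\ref{junction}) with $x\in\ga_i$, $i\ne1$, and $y\in\ga_j$, $j\ne m$. The vectors $RO_1^ax$ and $O_m^b(e_1-y)$ have the same slope. So (\ref{slopeR}) gives
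$$|\sa(x)|+|\sa(e_1-y)|\ge\sqrt2\e-O(\e^2)>1.29\e .$$
By Lemma \ref{slopes}, $i\in A$ and $j\in B$. Then $|x|$ and $|e_1-y|$ both equal $0.1+O(\e)$, which bounds the ratio. \vse

\subsection{The two spikes cross.}

\begin{lem}\label{cross}
For every $\xi\in D$ there are $x\in\ga_A$, $y\in\ga_B$ and a limit $L$ of maps $L_{ab}$, of ratio less than $2$, such that $x=L(e_1-y)$.
\end{lem}

\dok Each $\ga_i$ is a path from $z_{i-1}$ to $z_i$ inside $V_i$. Following the first edge of spike $A$ and the last edge of spike $B$, we get continuous paths in $\ga_A$ and $\ga_B$ with
$$x(t)=\tfrac1{10}(e_1+\e te_3)+O(\e^2),\qquad e_1-y(t')=\tfrac1{10}(e_1+\e t'e_2)+O(\e^2)$$
for $t,t'\in[0.9,1.1]$. By (\ref{slopeR}), for $U\in\mathbb T$ and $U'\in\mathbb T'$,
$$\e^{-1}\bigl[\sa(RUx(t))-\sa(U'(e_1-y(t')))\bigr]=F(t,t',U,U')+O(\e).$$
The map $F$ does not depend on $\e$. So for small $\e$ the left side has a zero, by (B) and Lemma \ref{tori}(i). At that zero $x=\la U^{-1}R^{-1}U'(e_1-y)$ with $\la=1+O(\e)$. Now apply Lemma \ref{tori}(ii). \vse

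\section{Proof of the main theorem.}\label{proofs}

\subsection{Proofs of Propositions \ref{genpos} and \ref{baire}.}

\noindent{\bf Proof of Proposition \ref{genpos}.}
If $Cr\le1/2$, induction on the length of $\bi$ shows that $\xi\mapsto S_\bi^\xi(0)$ is $4C$-Lipschitz. For $i_1\in A$ and $j_1\in B$ put
$$f_{\bi\bj}(\xi)=S^\xi_\bi(0)-L(b-S^\xi_\bj(0)).$$
By (c), the Lipschitz constant of $f_{\bi\bj}(\xi)-\xi$ is at most $12C^2r$. Thus, for small $r$,
\begin{equation}\label{lip}
f_{\bi\bj}(\xi)-\xi\quad\text{is }\tfrac1{2\sqrt d}\text{-Lipschitz.}
\end{equation}

Let $\Delta$ be the set of $\xi$ for which $K_A^\xi$ meets $L(b-K_B^\xi)$, and fix $n$. Each $\xi\in\Delta$ satisfies
\begin{equation}\label{near}
|f_{\bi\bj}(\xi)|\le3(Cr)^n
\end{equation}
for some such $\bi,\bj$ of length $n$. Below, $C_1$ denotes constants depending only on $C$ and $d$.

We have two bounds for the set (\ref{near}). By (\ref{lip}), its measure is at most $C_1^nr^{dn}$. It also lies in the set where $|h\circ f_{\bi\bj}|\le3\sqrt d(Cr)^n$. This larger set has measure at most $C_1^nr^n$, because $h\circ f_{\bi\bj}$ increases at rate at least $1/2$ in the direction $e_1$.

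Call an index {\it exceptional} if it belongs to none of the four classes. Consider the pairs $(\bi,\bj)$ with exactly $\nu$ exceptional letters among their $2n$ letters. Put $\eta=(d-1-s)/s>0$.

Suppose $\nu\le(1-\eta)n$. By (a), $h(S_ix)$ depends on $x$ only through $h(x)$. So by (b), the function $h\circ f_{\bi\bj}$ does not change when a letter is replaced by another of the same class. Our pairs therefore give at most $C_1^nr^{-\nu}$ different functions $h\circ f_{\bi\bj}$. By the second bound, the union of their sets (\ref{near}) has measure at most $C_1^nr^{n-\nu}\le C_1^nr^{\eta n}$.

Suppose $\nu>(1-\eta)n$. There are at most $C_1^nr^{-\nu-s(2n-\nu)}$ pairs, and
$$dn-\nu-s(2n-\nu)=(d-2s)n+(s-1)\nu\ge\bigl(d-1-s-\eta(s-1)\bigr)n=\eta n .$$
By the first bound, the union again has measure at most $C_1^nr^{\eta n}$.

So the measure of $\Delta$ is at most $(2n+1)(C_1r^\eta)^n$ for every $n$. It vanishes once $C_1r^\eta<1$. \vse

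\noindent{\bf Proof of Proposition \ref{baire}.}
For each $\bk$ and $n$, consider the set of $\xi$ such that ${\rm dist}(S_{\bi\bk}(0),K_j)<q_\bi/n$ for some $\bi$ and $j\ne i_1$. This set is open, and it is dense by hypothesis. Let $\xi$ belong to all these sets, and suppose that OSC holds.

By Schief's theorem \cite{Sch}, the open set $U$ in OSC can be chosen to meet $K$. The points $S_\bk(0)$ are dense in $K$, so $U$ contains a ball of some radius $1/n$ about some $S_\bk(0)$. If $j\ne i_1$, then $S_\bi(U)$ is disjoint from $S_j(\overline U)$, which contains $K_j$. Hence ${\rm dist}(S_{\bi\bk}(0),K_j)\ge q_\bi/n$ for all such $\bi$ and $j$, a contradiction. \vse

\subsection{Proof of Theorem \ref{main}.}

We have checked (A1) and (A2). For each $L_{ab}$ of ratio at most 2, the set of $\xi$ for which $\ga_A$ meets $L_{ab}(e_1-\ga_B)$ is closed in $D$. It has measure zero by Proposition \ref{genpos}. With Lemma \ref{pairs} this gives (A3).

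For (A4), fix $\bk$ and $\xi_0\in D$, and take $x,y,L$ from Lemma \ref{cross}. Choose $\bi$ and $\bj$ with $i_1\in A$, $j_1\in B$, $x\in\ga_\bi$ and $y\in\ga_\bj$ at $\xi_0$. Put
$$f(\xi)=S^\xi_{\bi\bk}(0)-L_{ab}(e_1-S^\xi_\bj(0)).$$
If $\bi,\bj$ are long and $L_{ab}$ is close to $L$, then $|f(\xi_0)|$ is as small as we please. By (\ref{lip}) and the contraction principle, $f$ has a zero within $2|f(\xi_0)|$ of $\xi_0$. At this zero, (\ref{junction}) shows that $S_{p+1}S_1^aS_{\bi\bk}(0)\in\ga_p$. This is (\ref{hit}), so (A4) holds.

By Section \ref{outline}, a residual set of $\xi\in D$ gives Jordan zippers of dimension $s$ without OSC. The polygonal line has edges in all coordinate directions, so $\ga$ lies in no hyperplane. \vse

\section{Zippers with two maps.}\label{twomaps}

We now prove Theorem \ref{two}. Fix $s\in(1,3/2)$. The letters $\e,\da,R,F,a,u$ are used afresh in this section.

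\subsection{The family.}

Let $a=e_3$, and let $R_\al$ be the rotation about $a$ through the angle $\al$. Put $\fy_0=\pi/5$, $v=(\sin\fy,0,\cos\fy)$, and let $v_0$ be the value of $v$ at $\fy_0$. The parameter $\xi=(\te,\fy,\chi)$ runs over
$$\Omega=\{0<\te<\te_0,\ |\fy-\fy_0|<\da,\ |\chi|<\da\}.$$
We choose $\da$ small first, and then $\te_0$. Constants in $O(\cdot)$ depend only on $s$, and $o(1)$ refers to $\te_0\to0$. All estimates remain valid when $\te_0$ and $\da$ are doubled.

Define the ratios by $q_1^s+q_2^s=1$ and $q_2=|q_1R_\te v-v|$. The second equation reads
$$\bigl(q_2^2-(1-q_1)^2\bigr)/q_1=4\sin^2\fy\,\sin^2(\te/2).$$
Substitute $q_1=(1-q_2^s)^{1/s}$. For small $q_2$ the left side is $q_2^2(1+o(1))$, and its logarithm has derivative $2+o(1)$ with respect to $\log q_2$. So there is a unique small solution $q_2$, and it is smooth in $(\te,\fy)$. With $\e=-\log q_1$ we get
\begin{equation}\label{asym}
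\begin{gathered}
q_2=(1+o(1))\,\te\sin\fy,\qquad \e=(1+o(1))\,q_2^s/s,\\
\partial_\te\log q_2=O(1/\te),\qquad \partial_\te\log\e=O(1/\te),\\
\partial_\fy\log q_2=\cot\fy+o(1),\qquad \partial_\fy\log\e=s\cot\fy+o(1).
\end{gathered}
\end{equation}
In particular $\e=o(\te)$ and $\te^2=o(\e)$. The unit vector $w=(q_1R_\te v-v)/q_2$ satisfies $w=e_2+o(1)$, $\partial_\te w=O(1/\te)$ and $\partial_\fy w=O(1)$.

One rotation of the unit sphere takes $v$ to $w$ and takes the direction from $v$ towards $a$ to the direction from $w$ towards $a$. Let $Q$ be this rotation followed by the rotation about $w$ through the angle $\chi$. It is a smooth function of $(\fy,w,\chi)$. Let $Q_0$ be its value at $(\fy_0,e_2,0)$. Then
\begin{equation}\label{aprime}
a':=Q_0a=\cos\fy_0\,e_2+\sin\fy_0\,a=\cot\fy_0\,(a\times v_0)+\sin\fy_0\,a .
\end{equation}
Our maps are
$$S_1(x)=q_1R_\te x,\qquad S_2(x)=v+q_2Qx .$$
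They form a zipper with vertices $0$, $z_1=S_1(v)=S_2(v)$ and $v=S_2(0)$. Property (A1) holds, and (A2) is vacuous with $p=1$.

Both maps send the ball $|x|\le2$ into itself. Hence
\begin{equation}\label{cone}
\ga=\{0\}\cup\bigcup_{k\ge0}S_1^k(\ga_2),\qquad S_1^k(x)=q_1^k\bigl(R_{k\te}v+O(\te)\bigr)\ \text{ for }x\in\ga_2 .
\end{equation}
So $\ga$ is a spiral close to the cone over the circle $\{R_\al v\}$. It lies in no plane.

\subsection{The intersection $\ga_1\cap\ga_2$.}

Put $P=Q^{-1}R_{-\te}Q^2$. We have $S_1S_2(x)=z_1+q_1q_2R_\te Qx$ and $S_2S_2(y)=z_1+q_2^2Q^2y$. So the equality $S_1S_2S_1^k(x)=S_2S_2S_1^l(y)$ is equivalent to
\begin{equation}\label{kl}
R_{k\te}x=\la PR_{l\te}y,\qquad\text{where }\la=q_2q_1^{l-k-1}.
\end{equation}

\begin{lem}\label{pairs2}
If $\ga_1\cap\ga_2\ne\{z_1\}$, then (\ref{kl}) holds for some $k,l\ge0$ and $x,y\in\ga_2$.
\end{lem}

\dok First, if $S_1^j(\ga_2)$ comes within $O(\te)$ of $v$, then $j=O(1)$. Indeed, comparing norms in (\ref{cone}) gives $j\e=O(\te)$, so $j\te=o(1)$. Comparing directions then gives $j\te=O(\te)$.

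Put $H=S_2^{-1}S_1S_2$. Then
$$H(x)=v+q_1Q^{-1}R_\te Qx=v+x+O(\te|x|).$$
A point of $\ga_1\cap\ga_2$ has the form $S_1^jS_2(x)=S_2(\tilde x)$, with $j\ge1$ and $x,\tilde x\in\ga$. By the first remark, $j=O(1)$, so $\tilde x=H^j(x)=x+jv+O(\te)$. By (\ref{cone}), $x_3\ge|x|/2$ and $\tilde x_3\le\cos\fy+O(\te)$. This forces $j=1$ and $|x|=O(\te)$. If $x=0$, our point is $z_1$.

Let $x\ne0$. Since $\tilde x=v+O(\te)$, we can write $\tilde x=S_1^kS_2(y)=S_2H^k(y)$ with $k=O(1)$ and $y\in\ga$. Thus
$$x+O(\te|x|)=\tilde x-v=q_2Q\bigl(kv+y+O(\te)\bigr).$$
The left side makes an angle $\fy+O(\te)$ with $a$. Suppose $k\ge1$. Up to $O(\te)$, the vector $y$ has length at most 1 and makes an angle at most $2\fy$ with $v$. So $kv+y$ makes an angle at most $\fy+O(\te)$ with $v$, and the right side makes an angle at most $\fy+o(1)$ with $e_2$. This is impossible, as $e_2\perp a$ and $2\fy_0<\pi/2$.

Hence $k=0$, and our point is $S_1S_2(x)=S_2S_2(y)$ with $x,y\ne0$. It remains to apply (\ref{cone}) to $x$ and $y$. \vse

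\subsection{Transversality and verification of (A3).}

The circles $\Gamma=\{R_\al v_0\}$ and $Q_0\Gamma$ on the unit sphere have angular radius $\fy_0$. Their centres $a$ and $a'$ are at distance $\pi/2-\fy_0<2\fy_0$. So they cross transversally at two points $X_\pm$, which lie outside ${\rm span}(a,a')={\rm span}(a,e_2)$.

For $k,l\ge0$ and multiindices $\bi,\bj$ beginning with 2, put
\begin{equation}\label{f}
f(\xi)=X-Y,\qquad X=R_{k\te}S_\bi(0),\qquad Y=\la PR_{l\te}S_\bj(0).
\end{equation}

\begin{lem}\label{trans}
There is $C=C(s)$ with the following property. Let $\xi^*\in\Omega$ satisfy $|f(\xi^*)|<\da$, and put $\Lambda=\log(1/\te^*)$. Then $k\ge\Lambda/(2\e)$ at $\xi^*$. In the coordinates $(k\te,\Lambda\fy,\chi)$, the map $f$ is $C$-bi-Lipschitz on the ball of radius $\da$ about $\xi^*$. The image of this ball contains the ball of radius $\da/C$ about $f(\xi^*)$.
\end{lem}

\dok We list derivatives with respect to $\te,\fy,\chi$ in this order. On $|x|\le2$, those of $S_2(x)$ are $O(1),O(1),O(\te)$. Those of $S_1^n(x)$ are $O(1/\e),O(1),0$, because $nq_1^n=O(1/\e)$. Any point $S_\bi(0)$ is obtained from $0$ by a succession of maps $S_1^nS_2$, each of ratio at most $q_2$. So its derivatives are $O(1/\e),O(1),O(\te)$. If $\bi$ begins with 2, the first bound improves to $O(\te/\e)$. Also
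$$P=Q+O(\te),\quad \partial_\te P=O(1/\te),\quad \partial_\fy P=O(1),\quad \partial_\chi Px=w\times Px+O(\te|x|).$$

At $\xi^*$ we have $\la=1+O(\da)$. Since $\log\la=\log q_2+(k-l+1)\e$, this gives $(k-l+1)\e=\Lambda+O(1)$. In particular $l<k$ and $k\ge\Lambda/(2\e)$.

On our ball, $\te$ changes by $o(\e)$ and $\fy$ by $o(1)$. So $(k-l+1)\e=(1+o(1))\Lambda$ there, and (\ref{asym}) yields
$$\partial_\te\log\la=O(\Lambda/\te)=o(k),\qquad \partial_\fy\log\la=(s\cot\fy+o(1))\Lambda .$$
Thus $\la=1+O(\da)$ on the whole ball. With $t=l/k\in[0,1]$ we obtain
\begin{align*}
k^{-1}\partial_\te f&=a\times X-t\,(Pa)\times Y+o(1),\\
\Lambda^{-1}\partial_\fy f&=-s\cot\fy\;Y+o(1),\\
\partial_\chi f&=-w\times Y+o(1).
\end{align*}
These are bounded, so $X-Y=O(\da)$ on the ball. The points $X$ and $Y$ lie within $O(\da)$ of $\Gamma$ and $Q_0\Gamma$ respectively. Hence both stay within $O(\da)$ of one of the points $X_\pm$.

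The Jacobian matrix is therefore within $O(\da)$ of the constant matrix with columns
$$(a-ta')\times X_\pm,\qquad -s\cot\fy_0\,X_\pm,\qquad -e_2\times X_\pm .$$
By (\ref{aprime}), its determinant equals, up to sign,
$$s\cot\fy_0\,\det(a-ta',e_2,X_\pm)=s\cot\fy_0\,(1-t\sin\fy_0)\det(a,e_2,X_\pm).$$
This is bounded away from zero. For small $\da$, both remaining assertions follow from the contraction principle. \vse

Fix $k$ and $l$. Let $\Delta$ be the set of $\xi\in\Omega$ for which (\ref{kl}) has a solution $x,y\in\ga_2$. It is closed in $\Omega$. Each point of $\Omega$ has a neighbourhood $U$ on which $q_1\le\bar q_1$ and $q_2\le\bar q_2$, where $\bar q_1^{\,t}+\bar q_2^{\,t}=1$ for some $t<3/2$. We shrink $U$ so that it lies in the ball of Lemma \ref{trans} about any $\xi^*\in U$. In the rest of this subsection constants may depend on $U,k,l$.

Given a small $\varrho>0$, cut each infinite word beginning with 2 at the first place where the product of the $\bar q_i$ drops below $\varrho$. This gives $O(\varrho^{-t})$ multiindices, whose pieces cover $\ga_2$ and have diameter $O(\varrho)$ for all $\xi\in U$. Each $\xi\in\Delta\cap U$ then satisfies $|f(\xi)|=O(\varrho)$ for one of $O(\varrho^{-2t})$ functions (\ref{f}). By Lemma \ref{trans}, each of these conditions defines a subset of $U$ of diameter $O(\varrho)$. So $\Delta\cap U$ has measure $O(\varrho^{3-2t})$, which tends to 0 with $\varrho$. With Lemma \ref{pairs2} this proves (A3) on $\Omega$.

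\subsection{Verification of (A4) and proof of Theorem \ref{two}.}

\begin{lem}\label{cross2}
There are a nonempty open set $D\subset\Omega$ and an integer $n$ such that for every $\xi\in D$ the equation
$$R_{\al+n\te}x=q_2q_1^{-n-1}PR_\al y$$
has a solution with $\al\in\rr$ and $x,y\in\ga_2$.
\end{lem}

\dok Choose $\al_1,\al_2$ with $R_{\al_1}v_0=Q_0R_{\al_2}v_0=X_+$. Put $Q_1=R_{\al_1}Q_0$ and $Q_2=Q_0R_{\al_2}Q_0$. On $[-1,1]\times[0,4\pi]^2$ consider the map
$$F(u,\be,\be')=u\,(a-a')\times X_++Q_1R_\be v_0-Q_2R_{\be'}v_0 .$$
By (\ref{aprime}), the normals to the planes of the circles $Q_1\Gamma$ and $Q_2\Gamma$ satisfy
$$Q_1a\pm Q_2a=\cot\fy_0\,(a\pm a')\times X_++\sin\fy_0\,(a\pm a').$$
This is nonzero for both signs, since the two terms are orthogonal. So the planes are not parallel. As $(a-a')\times X_+\ne0$, we can choose a tangent to each circle so that these three vectors are independent. Thus $F$ is a submersion at some point $(0,\be_0,\be_0')$ with $\be_0,\be_0'\in[\pi,3\pi]$. All these choices are independent of $\te_0$.

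Start from the parameter $(\te^*,\fy_0,0)$, where $\te^*=\te_0/2$. Choose $l\ge0$ with $l\te^*\equiv\al_2+o(1)$ modulo $2\pi$. Next choose $k$ with $k\te^*\equiv\al_1+o(1)$ and
$$(k-l+1)\e=\log(1/q_2)+O(\e/\te^*).$$
This is possible because the multiples of $\te^*$ go round the circle in $O(1/\te^*)$ steps. Form the function (\ref{f}) with the points
$$x_0=S_2S_1^{\lfloor\be_0/\te^*\rfloor}S_2(0),\qquad y_0=S_2S_1^{\lfloor\be_0'/\te^*\rfloor}S_2(0).$$
At our parameter $\la=1+o(1)$ and $f=o(1)$. By Lemma \ref{trans}, $f$ has a zero $\xi_0\in\Omega$ at distance $o(1)$ in the rescaled coordinates. At $\xi_0$ we still have $\la=1+o(1)$, $k\te\equiv\al_1+o(1)$, $l\te\equiv\al_2+o(1)$, $Q=Q_0+o(1)$ and $\te/\te^*=1+o(1)$.

Let $g(\be)$, $\be\in[0,4\pi]$, be the path in $\ga$ which traverses $S_1^j(\ga_2)$ from $S_1^j(v)$ to $S_1^{j+1}(v)$ as $\be$ runs over $[j\te^*,(j+1)\te^*]$. Parametrized by means of $\psi$, it depends continuously on $\xi$. At $\xi_0$, (\ref{cone}) gives $g(\be)=R_\be v_0+o(1)$. So the path $x(\be)=S_2(g(\be))$ in $\ga_2$ satisfies
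$$x(\be)-x_0=q_2Q_0(R_\be-R_{\be_0})v_0+o(q_2),$$
and likewise with $y_0$ and $\be_0'$. Put
$$G(u,\be,\be')=q_2^{-1}\bigl(R_{k\te+q_2u}\,x(\be)-\la PR_{l\te+q_2u}\,x(\be')\bigr).$$
At $\xi_0$ we have $R_{k\te}x_0=\la PR_{l\te}y_0=X_++o(1)$. Expanding both terms about this point gives, uniformly,
$$G=F-F(0,\be_0,\be_0')+o(1).$$
If $\te_0$ is small, (B) applies to $G$ at $\xi_0$. By continuity it also applies for all $\xi$ in a neighbourhood $D$ of $\xi_0$. A zero of $G$ is the required solution, with $n=k-l$ and $\al=l\te+q_2u$. \vse

Now fix $\bk$ and $\xi=(\te,\fy,\chi)\in D$, and take $\al,x,y$ from Lemma \ref{cross2}. For large $l$ choose $\te'$ with $l\te'\equiv\al$ modulo $2\pi$ and $|\te'-\te|\le\pi/l$. Put $k=l+n$. Let $\bi,\bj$ be long multiindices beginning with 2, such that $x\in\ga_\bi$ and $y\in\ga_\bj$ at $\xi$.

Form the function (\ref{f}) with $\bi\bk$ and $\bj$. Its value at $(\te',\fy,\chi)$ tends to 0 as $l$ and the lengths of $\bi,\bj$ grow. By Lemma \ref{trans}, we obtain in this way zeros arbitrarily close to $\xi$. At such a zero, (\ref{kl}) shows that $S_1S_2S_1^kS_{\bi\bk}(0)\in\ga_2$, which is (\ref{hit}).

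So the family satisfies (A1)--(A4) on $D$, and Theorem \ref{two} follows from Section \ref{outline}. \vse

\section{Addendum: tori and dense orbits.}

\noindent{\bf Proof of Lemma \ref{tori}.}
(i) Let $W=\{x:x_1=h(x)=0\}$ and $k=\lfloor(d-2)/2\rfloor$. We let $SO(W)$ act trivially on $W^\perp$, so that it fixes $e_1$ and preserves $h$. A maximal torus of $SO(W)$ has orbits of dimension $k$, and the tangent space to an orbit at a vector is orthogonal to that vector. The projection of $e_3$ to $W$ is nonzero. Conjugating by $O(W)$, we can therefore make the orbit through $e_3$ tangent to any given $k$-dimensional subspace of $W\cap e_3^\perp$. The same holds for $e_2$.

Since $d-3\le2k$, we can split $\{4,\dots,d\}$ into two sets $J,J'$ of size at most $k$. Choose $\mathbb T$ so that the tangent space to $\mathbb Te_3$ at $e_3$ contains $e_j-e_2$ for $j\in J$. Choose $\mathbb T'$ so that the tangent space to $\mathbb T'e_2$ at $e_2$ contains $e_j-e_3$ for $j\in J'$. The range of the derivative of $F$ at $(1,1,I,I)$ contains these vectors together with $e_2$ and $e_3$. So it is all of $e_1^\perp$.

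(ii) Identify both tori with $\rr^k/\mathbb Z^k$, and let $O_1,O_m$ correspond to $\al,\be\in\rr^k$. Put $\kappa=\log q_1/\log q_m$. Choose the data so that the numbers $1,\kappa,\al_i,\kappa\be_i$ are rationally independent. For an integer $j$ and large $a$, let $b=\lfloor a\kappa\rfloor+j$ and $t=j-\{a\kappa\}$, where the braces denote the fractional part. Our triple becomes $(q_m^t,\ a\al,\ a\kappa\be+t\be)$. By Kronecker's theorem, the points $(a\kappa,a\al,a\kappa\be)$ with $a$ large are dense modulo 1. As $j$ is arbitrary, the triples are dense. \vse

\end{document}
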